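\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx,times}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\stitle}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pa}{par}

\title{Sharp Bounds for Tree Reconstruction from a Distance Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the tree reconstruction problem, the edges of a tree on $n$ known vertices
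are hidden, and an oracle returns the distance between any two vertices. For
trees of maximum degree $\Delta$, Bastide and Groenland proved that the number
of queries is $\Theta(\Delta n\log_\Delta n)$ when $n$ is large. They asked
whether deterministic algorithms need a constant larger than $1/2$. We
determine the leading constant for both randomized and deterministic
algorithms. For every $3\le\Delta\le n^{o(1)}$, the randomized complexity is
$(\frac12+o(1))(\Delta-2)\,n\log_{\Delta-1}n$. The deterministic complexity is
$(\gamma(\beta)+o(1))(\Delta-2)\,n\log_{\Delta-1}n$, where
$\beta=\ln^2(\Delta-1)/\ln n$ and $\gamma$ is the inverse of the Cram\'er rate
function of the uniform distribution on $[0,1]$, which rises from $1/2$ to $1$.
Randomness therefore improves the leading constant exactly when
$\Delta\ge2^{\Omega(\sqrt{\log n})}$, and the answer to their question is
negative. For constant $\Delta$ we show that randomness saves
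$\Theta(n\sqrt{\log n})$ queries. Both lower bounds come from turning a query
strategy into a low-degree interpolation scheme.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the number of distance queries needed to reconstruct a
tree. A vertex set $V$ of size $n$ is given, and an unweighted tree $T$ on $V$
of maximum degree at most $\Delta$ is hidden. An algorithm repeatedly chooses
two vertices $u,v$ and receives the number $d(u,v)$ of edges on the path
between them. It must output the edge set of $T$.

Reconstruction from distances has been studied for the inference of
evolutionary trees \cite{WSSB77,Hein89,KZZ03} and for the discovery of network
topologies \cite{Beerliova06,KMZ18}. Trees are the basic case of the graph
problem. Their lower bounds apply to every class that contains them, and their
algorithms are the model for chordal graphs and graphs of bounded treelength
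\cite{BG25,KN26}.

Kannan, Mathieu and Zhou \cite{KMZ18} proved that bounded-degree trees require
$\Omega(n\log n/\log\log n)$ queries. Bastide and Groenland \cite{BG25} found
the right order of growth. They proved that randomized algorithms need
$\frac1{200}\Delta n\log_\Delta n$ queries when $n$ is large compared to
$\Delta$. For $\Delta\ge4$ they gave a deterministic algorithm with
$\Delta n\log_\Delta n+(\Delta+2)n$ queries, and a randomized algorithm with
$\frac12\Delta n\log_\Delta n+(\Delta+1+\log_2n)n$ expected queries. They
expected the randomized constant to be smaller than the deterministic one, and
posed the following question.

\begin{quote}
\textbf{Question} (\cite{BG25}, Problem 5.4 in the arXiv version). Is there a
constant $c>\frac12$ such that, for every $\Delta\ge3$ and infinitely many $n$,
deterministic algorithms need at least $c\Delta n\log_\Delta n$ queries?
\end{quote}

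We close the constant-factor gap in both models. Whether the two constants
differ depends on how fast $\Delta$ grows, with a transition at
$\Delta=2^{\Theta(\sqrt{\log n})}$.

\subsection{Our Contribution and Results}

\stitle{Assumptions.}
Queries are adaptive, and queries are the only cost. We write $D(n,\Delta)$ for
the least worst-case number of queries of a deterministic algorithm. We write
$R(n,\Delta)$ for the least worst-case expected number of queries of a
randomized algorithm that is always correct. Throughout, $n\ge2$, $\Delta\ge3$,
and
\[
k=\Delta-1,\qquad h=\log_kn,\qquad \beta=\frac{\ln k}{h}=\frac{\ln^2k}{\ln n}.
\]
Thus $\Delta=n^{o(1)}$ means that $h\to\infty$. The symbol $h_0$ denotes a
sufficiently large absolute constant. In Theorems \ref{thm:rand} and
\ref{thm:det}, the implied constants depend on neither $n$ nor $\Delta$.

\subsubsection{Reconstructing with Randomness}

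Our first result determines the randomized complexity up to a lower-order term.

\begin{theorem}[Randomized Complexity]\label{thm:rand}
For $h\ge h_0$,
\[
\frac{k-1}{2}\,nh-O\bigl(kn\sqrt h\bigr)\ \le\ R(n,\Delta)\ \le\ \frac{k-1}{2}\,nh+3n .
\]
The lower bound also holds for algorithms with a fixed query budget that are
only required to succeed with probability greater than $e^{-n/2}$ on each tree.
\end{theorem}

\subsubsection{Reconstructing without Randomness}

For deterministic algorithms we find the order of the excess over the same main
term. This is also the order of the saving from randomness.

\begin{theorem}[Deterministic Complexity]\label{thm:det}
Let $\rho=\min\{h,\sqrt{\ln n}\}$. For $h\ge h_0$,
\[
D(n,\Delta)=\frac{k-1}{2}\,nh+\Theta(kn\rho)
\qquad\text{and}\qquad
D(n,\Delta)-R(n,\Delta)=\Theta(kn\rho).
\]
\end{theorem}

For example, trees of maximum degree three have deterministic complexity
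$\frac12n\log_2n+\Theta(n\sqrt{\log n})$. For fixed $\Delta$ the leading term is
$\frac{\Delta-2}{2\ln(\Delta-1)}\,n\ln n$. Since
$\frac{\Delta-2}{\ln(\Delta-1)}\le\frac{\Delta-1}{\ln\Delta}<\frac{\Delta}{\ln\Delta}$,
the question above has a negative answer for every single degree.

\begin{corollary}[Answer to the Question]
For every fixed $\Delta\ge3$ and all sufficiently large $n$, we have
$D(n,\Delta)<\frac12\Delta n\log_\Delta n$. Moreover,
$D(n,\Delta)/R(n,\Delta)\to1$.
\end{corollary}

\subsubsection{A Phase Transition in the Degree}

The excess in Theorem \ref{thm:det} becomes comparable to the main term when
$\beta$ is bounded away from zero. We determine the leading constant there as
well. Define
\begin{equation}\label{eq:gamma}
L(\tau)=\ln\frac{e^\tau-1}{\tau}\quad\text{with }L(0)=0,
\qquad\qquad
\gamma(\beta)=\inf_{\tau>0}\frac{L(\tau)+\beta}{\tau}.
\end{equation}
The function $\gamma$ is continuous. It equals $\frac12$ at $0$, lies strictly
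between $\frac12$ and $1$ on $(0,\infty)$, and tends to $1$ at infinity (Lemma
\ref{lem:gamma}).

\begin{theorem}[Deterministic Leading Constant]\label{thm:phase}
If $3\le\Delta\le n^{o(1)}$, then
$D(n,\Delta)=(\gamma(\beta)+o(1))\,(k-1)\,nh$. In particular,
$D(n,\Delta)/R(n,\Delta)=2\gamma(\beta)+o(1)$.
\end{theorem}

For polynomial degrees the ratio remains $2$, and $h$ is replaced by its
integer part.

\begin{theorem}[Polynomial Degrees]\label{thm:poly}
Let $\Delta=n^{\alpha+o(1)}$, where $0<\alpha<1$ is fixed and $1/\alpha$ is not
an integer. Let $q=\lfloor1/\alpha\rfloor$. Then
$D(n,\Delta)=(1+o(1))\,q\Delta n$ and $R(n,\Delta)=(\frac12+o(1))\,q\Delta n$.
\end{theorem}

\stitle{Summary.}
Table \ref{tab:summary} collects the leading terms.

\begin{table}[t]
\centering
\caption{Leading terms of the query complexity. Each entry is both an upper and
a lower bound up to a factor $1+o(1)$. The first three rows assume
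$\Delta=n^{o(1)}$, and the last assumes that $1/\alpha$ is not an integer.}
\label{tab:summary}
\medskip
\begin{tabular}{l|c|c|l}
\hline
Degree & Randomized & Deterministic & Theorems\\
\hline\hline
$\ln\Delta=o(\sqrt{\ln n})$ & $\frac12(k-1)nh$ & $\frac12(k-1)nh$
 & \ref{thm:rand}, \ref{thm:det}\\
$\ln\Delta=\Theta(\sqrt{\ln n})$ & $\frac12(k-1)nh$ & $\gamma(\beta)(k-1)nh$
 & \ref{thm:rand}, \ref{thm:phase}\\
$\ln\Delta=\omega(\sqrt{\ln n})$ & $\frac12(k-1)nh$ & $(k-1)nh$
 & \ref{thm:rand}, \ref{thm:phase}\\
$\Delta=n^{\alpha+o(1)}$ & $\frac12\lfloor1/\alpha\rfloor\Delta n$
 & $\lfloor1/\alpha\rfloor\Delta n$ & \ref{thm:poly}\\
\hline
\end{tabular}
\end{table}

\subsection{Paper Roadmap}
Section \ref{sec:prelim} fixes notation and records some elementary
inequalities. Section \ref{sec:tech} explains the proofs informally. Section
\ref{sec:framework} develops the search procedure and the hard instances that
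all our results share. Sections \ref{sec:rand} and \ref{sec:det} treat
randomized and deterministic algorithms, and Section \ref{sec:poly} treats
polynomial degrees. Related work and open problems are in Sections
\ref{sec:related} and \ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma=\{0,1,\dots,k-1\}$. We call its elements \emph{digits}. For a word
$a$ over $\Sigma$, let $|a|$ be the sum of its digits. For words $a,b$, let
$\lcp(a,b)$ be the length of their longest common prefix. A uniformly random
digit has mean and variance
\[
\mu=\frac{k-1}{2},\qquad \sigma^2=\frac{k^2-1}{12},
\]
and $k/4\le\sigma\le k/3$. We write $S_r$ for a sum of $r$ independent uniform
digits.

The function $L$ in \eqref{eq:gamma} is the logarithm of the moment generating
function of the uniform distribution on $[0,1]$, so it is convex. Its discrete
counterparts are
\[
\Lambda_j(\lambda)=\ln\Bigl(\frac1j\sum_{i=0}^{j-1}e^{\lambda i}\Bigr)
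=L(j\lambda)-L(\lambda),\qquad \Lambda=\Lambda_k .
\]
Euler's product for $\sinh$ gives
\begin{equation}\label{eq:product}
L(\tau)=\frac\tau2+\sum_{i\ge1}\ln\Bigl(1+\frac{\tau^2}{4\pi^2i^2}\Bigr),
\qquad\text{and hence}\qquad
\frac\tau2\le L(\tau)\le\frac\tau2+\frac{\tau^2}{24}.
\end{equation}

\begin{lemma}[Inequalities for Digits]\label{lem:digits}
Let $1\le j\le k$ be an integer.
\begin{enumerate}
\item[(a)] $j-1\le(k-1)\log_kj$.
\item[(b)] For $\lambda>0$, we have
$\Lambda_j(\lambda)\le\Lambda(\lambda)\log_kj$ and
$0\le\Lambda(\lambda)\le\min\{(k-1)\lambda,\,L(k\lambda)\}$.
\item[(c)] For real $\lambda$, we have
$\Lambda(\lambda)\le\mu\lambda+\sigma^2\lambda^2/2$. Consequently,
$\Pr[S_r\le\mu r-y]\le e^{-y^2/(2\sigma^2r)}$ for $y\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the concavity of the logarithm on $[1,k]$. In (b), the bounds on
$\Lambda$ follow from its two expressions and $L(\lambda)\ge0$. The function
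$j\mapsto L(j\lambda)-L(\lambda)$ is convex and vanishes at $1$. So
$\Lambda_j(\lambda)\le\frac{j-1}{k-1}\Lambda(\lambda)$, and (a) applies. For
(c), put $b_i=\lambda^2/(4\pi^2i^2)$. By \eqref{eq:product},
\[
\Lambda(\lambda)-\mu\lambda=\sum_i\ln\frac{1+k^2b_i}{1+b_i}
\le(k^2-1)\sum_ib_i=\frac{\sigma^2\lambda^2}{2}.
\]
The tail estimate is the Chernoff bound with $\lambda=-y/(\sigma^2r)$.
\end{proof}

Let $\mathbf e_i$ be the probability vector that is uniform on its first $i$
entries.

\begin{lemma}[Sorted Vectors]\label{lem:sorted}
A probability vector with entries $p_0\ge\dots\ge p_{j-1}$ is a convex
combination of $\mathbf e_1,\dots,\mathbf e_j$.
\end{lemma}

\begin{proof}
Put $p_j=0$ and give $\mathbf e_i$ the coefficient $i(p_{i-1}-p_i)$.
\end{proof}

For $\frac12<\xi<1$, let $I(\xi)=\sup_{\tau>0}(\tau\xi-L(\tau))$. We use the
following case of Cram\'er's theorem.

\begin{theorem}[Cram\'er, see \cite{DZ98}, Section 2.2]\label{thm:cramer}
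Let $Y_1,Y_2,\dots$ be independent and uniform on $[0,1]$, and fix
$\frac12<\xi<1$. Then $\frac1g\ln\Pr[Y_1+\dots+Y_g\ge\xi g]\to-I(\xi)$ as
$g\to\infty$.
\end{theorem}

\begin{lemma}[Properties of $\gamma$]\label{lem:gamma}
The function $\gamma$ is continuous and nondecreasing on $[0,\infty)$. It
satisfies $\gamma(0)=\frac12$, $\frac12<\gamma(\beta)<1$ for $\beta>0$, and
$\gamma(\beta)\to1$ as $\beta\to\infty$. For $\frac12<\xi<1$, we have
$\gamma(\beta)\ge\xi$ if and only if $I(\xi)\le\beta$.
\end{lemma}

\begin{proof}
As an infimum of increasing affine functions, $\gamma$ is nondecreasing and
concave. By \eqref{eq:product},
$\frac12\le\gamma(\beta)\le\frac12+\sqrt{\beta/6}$. These facts give continuity
and the value at $0$. For $\beta>0$, the function
$\tau\mapsto(L(\tau)+\beta)/\tau$ is continuous, exceeds $\frac12$, and has
limits $\infty$ and $1$ at $0$ and $\infty$. So its infimum exceeds $\frac12$.
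Its value at $\tau=e^\beta$ is less than $1$, because $L(\tau)<\tau-\ln\tau$.

Both sides of the stated equivalence say that $L(\tau)+\beta\ge\tau\xi$ for all
$\tau>0$. Finally, $e^{L(\tau)}\ge(1-\xi)e^{\tau\xi}$ for $\tau>0$, so $I(\xi)$
is finite for every $\xi<1$. The equivalence now shows that
$\gamma(\beta)\to1$.
\end{proof}

\section{Our Techniques}\label{sec:tech}

This section is informal, and nothing later depends on it.

\subsection{Algorithms}

As in \cite{BG25}, we root the tree and reconstruct it one layer at a time. A
query between a new vertex and a vertex $y$ of the previous layer tells us
where the new vertex leaves the path from the root to $y$. This use of
distances is familiar from insertion algorithms for evolutionary trees
\cite{WSSB77,Hein89}. Number the children of each known vertex $0,1,2,\dots$,
so that each candidate parent has a word of child numbers as its address. Then
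the parent can be found with one more query than the sum of the digits of its
address.

In a complete $k$-ary tree of depth $h$, this sum is $\mu h$ on average and
$2\mu h$ at worst. A random numbering gives the average. A deterministic
algorithm might seem to pay the maximum, but a vertex has at most $k$ children.
An adversary who wants the next layer to be as large as the current one must
therefore use at least a $1/k$ fraction of the candidate parents. The best it
can do is to use the most expensive $1/k$ fraction. Their cost exceeds the mean
by $O(\sqrt{\ln k})$ standard deviations, that is, by $O(k\sqrt{\ln n})$. This
is negligible when $\ln k=o(h)$. Otherwise the cost is a large deviation
quantile, which explains $\gamma$. An exponential moment inequality extends
this calculation to trees of any shape.

\subsection{Lower Bounds}

Bastide and Groenland \cite{BG25} hide a bijection between vertices and the
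leaves of a complete $k$-ary tree, and reduce reconstruction to comparing
digits of addresses. We start from the same idea. We stack many such layers so
that almost every vertex is hidden, and we add partly filled groups that leave
the adversary some choice.

The main difficulty is that a query between two hidden vertices gives
information about both. To handle all queries at once, we view the digits as
$k$th roots of unity. A query shows that two digits differ, and so supplies a
linear polynomial that is nonzero at the input. The products of these
polynomials along the runs of an algorithm form a triangular system. Hence, if
the algorithm solves a set of inputs within $Q$ queries, polynomials of degree
$Q$ interpolate every function on that set.

Counting monomials then gives the randomized lower bound. For the deterministic
bound we exhibit a function that is supported on valid inputs and orthogonal to
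all polynomials of low degree. It is a product of determinants. Its degree is a
sum of the digit sums of the most expensive addresses, which is the quantity
that arose in the upper bound.

\section{General Framework}\label{sec:framework}

\subsection{Searching for a Parent}

Query an arbitrary vertex against all others, and let $r$ be a farthest vertex.
It is a leaf. Root $T$ at $r$, so that every vertex has at most $k$ children.
Query $r$ against all others to learn the layers $V_t=\{v:d(r,v)=t\}$. So far we
have used $2(n-1)$ queries. Write $\pa(v)$ for the parent of $v$.

\begin{definition}[Skeleton, Ordering and Cost]
The \emph{skeleton} $T_t$ is the subtree formed by $V_t$ and all its ancestors.
Its leaves are the vertices of $V_t$. The \emph{weight} $w(u)$ of $u\in T_t$ is
the number of leaves of $T_t$ at or below $u$. An \emph{ordering} of $T_t$
gives the $j$ children in $T_t$ of each inner vertex distinct indices from
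$\{0,\dots,j-1\}$. The \emph{address} of $y\in V_t$ is the word of the $t$
indices on the path from $r$ to $y$. The \emph{cost} $c(y)$ is the sum of the
digits of this address.
\end{definition}

\begin{algorithm}[t]
\caption{Tree Reconstruction from Distance Queries}\label{alg:main}
\begin{algorithmic}[1]
\State Find a leaf $r$ and the layers $V_0,V_1,\dots$
\For{$t=0,1,\dots$ while $V_{t+1}\ne\emptyset$}
  \State Choose an ordering of $T_t$, and identify the vertices of $V_t$ with
  their addresses.
  \For{$v\in V_{t+1}$}
    \State $y\gets(0,\dots,0)$; query $d(v,y)$
    \While{$d(v,y)\ne1$}
      \State $j\gets t+1-(d(v,y)-1)/2$
      \State $y\gets(y_1,\dots,y_{j-1},y_j+1,0,\dots,0)$; query $d(v,y)$
    \EndWhile
    \State Output the edge $vy$.
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Search Cost]\label{lem:search}
For any choice of orderings, Algorithm \ref{alg:main} reconstructs $T$ using at
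most $3n+\sum_{v\ne r}c(\pa(v))$ queries.
\end{lemma}

\begin{proof}
By induction on $t$, the skeleton $T_t$ is known when $V_{t+1}$ is processed.
Fix $v\in V_{t+1}$, and let $p$ be the address of its parent. We claim that at
all times either $y=p$, or
\[
y=(p_1,\dots,p_{j-1},a,0,\dots,0)\quad\text{for some $j$ and some $a<p_j$.}
\]
This holds at the start. If $y\ne p$, then $d(v,y)=1+2(t-j+1)$, so the algorithm
computes this $j$. The next address exists, because $a+1\le p_j$ and every
inner vertex has a child of index $0$. It again has the claimed form. Each
update raises $c(y)$ by one, and the search starts at cost $0$. It therefore
stops at $p$ after $c(p)+1$ queries. Adding the first $2(n-1)$ queries gives the
bound.
\end{proof}

\subsection{Hard Instances}

\stitle{Instance Construction.}
Choose integers $g\ge1$ and $0\le m\le N$, where $N=k^g$. Put
\[
B=N+(k-1)m,\qquad s=\Bigl\lfloor\frac{n-2N}{B}\Bigr\rfloor,\qquad M=sB .
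\]
We assume that $s\ge1$. Note that $M>n-2N-B$. Split $V$ once and for all into
three parts.
\begin{itemize}
\item The \emph{backbone} is a complete $k$-ary tree of depth $g$. Its vertices
are the words over $\Sigma$ of length at most $g$, and there are fewer than
$2N$ of them.
\item The set $U$ of $M$ \emph{items} is divided into floors $1,\dots,s$. Each
floor has one \emph{spine group} of $N$ items and $k-1$ \emph{side groups} of
$m$ items each.
\item The remaining vertices form a fixed path attached to the root of the
backbone.
\end{itemize}
Let $\Omega=(\Sigma^g)^U$ be the set of labelings $x=(x_u)_{u\in U}$ of the
items by words of length $g$. A labeling is \emph{admissible} if it is
injective on each group, and hence bijective on each spine group. Let $\cA$ be
the set of admissible labelings.

For $x\in\cA$, build a tree $T_x$ as follows. Attach each item $u$ on floor $1$
to the backbone leaf $x_u$. Attach each item $u$ on floor $f\ge2$ to the spine
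item on floor $f-1$ with label $x_u$. A backbone leaf or spine item receives at
most one child from each of $k$ groups, so $T_x$ has maximum degree at most
$k+1=\Delta$. The tree determines $x$, since $x_u$ is the ancestor of $u$ at
depth $g$.

\begin{definition}[Prefix Query]
A \emph{prefix query} to a labeling $x$ asks for $\lcp(x_u,x_v)$, where
$u,v\in U$, or for $\lcp(x_u,a)$, where $u\in U$ and $a\in\Sigma^g$.
\end{definition}

\begin{lemma}[Reduction to Prefix Queries]\label{lem:reduction}
Each distance query to $T_x$ can be answered with at most one prefix query to
$x$.
\end{lemma}

\begin{proof}
The depths of all vertices are independent of $x$, so it suffices to find the
depth of a lowest common ancestor. For items $u,v$, this depth is
$\lcp(x_u,x_v)$ if $x_u\ne x_v$. If $x_u=x_v$, it depends only on the groups of
$u$ and $v$. For an item $u$ and a backbone vertex $b$, extend $b$ to a word $a$
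of length $g$. The depth is the minimum of $\lcp(x_u,a)$ and the length of $b$.
All other distances are independent of $x$.
\end{proof}

\stitle{Standard Choice of Depth.}
Except in Section \ref{sec:poly}, we take $h\ge h_0$ and
$g=\lfloor h-\log_kh\rfloor-1$. Then $kN\le n/h$, and
$2N+B\le(k+2)N\le2n/h$ for every $m$. Hence $s\ge1$ and
\begin{equation}\label{eq:standard}
M\ge\Bigl(1-\frac2h\Bigr)n\ge\frac n2,\qquad
h\ge g\ge h-\log_2h-2\ge\frac h2,\qquad
Mg\ge n(h-\log_2h-4).
\end{equation}

\subsection{From Query Strategies to Interpolation}

Let $\zeta=e^{2\pi\mathrm i/k}$. For $u\in U$ and $1\le j\le g$, define
$z_{u,j}:\Omega\to\mathbb C$ by $z_{u,j}(x)=\zeta^{x_{u,j}}$. Each $a\in\Omega$
gives a \emph{monomial}
\[
\chi_a=\prod_{u,j}z_{u,j}^{\,a_{u,j}},
\qquad\text{of degree }|a|=\sum_{u,j}a_{u,j}.
\]
These are the characters of $\mathbb Z_k^{Mg}$. They are therefore nonzero and
pairwise orthogonal under
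$\langle F,G\rangle=\sum_{x\in\Omega}F(x)\overline{G(x)}$. For real $Q$, let
$\cP_Q$ be the span of the monomials of degree at most $Q$. A product of at most
$Q$ affine functions of the $z_{u,j}$ lies in $\cP_Q$, because reducing by
$z_{u,j}^k=1$ does not raise degrees.

The next lemma applies the triangular criterion of the linear algebra method
\cite{BF92} to products of differences. Such products are the graph polynomials
used for coloring in \cite{AT92}.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $X\subseteq\Omega$. Suppose that a deterministic algorithm outputs $x$ after
at most $Q$ prefix queries, for every $x\in X$. Then every function
$X\to\mathbb C$ is the restriction of a member of $\cP_Q$.
\end{lemma}

\begin{proof}
For $x\in X$, define $F_x$ as a product over the queries in the run on $x$. A
query $\lcp(x_u,x_v)$ with answer $\ell<g$ contributes the factor
$z_{u,\ell+1}-z_{v,\ell+1}$. A query $\lcp(x_u,a)$ with answer $\ell<g$
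contributes $z_{u,\ell+1}-\zeta^{a_{\ell+1}}$. A query with answer $g$
contributes $1$. Then $F_x\in\cP_Q$. Also $F_x(x)\ne0$, because on input $x$ the
two words differ in position $\ell+1$.

Distinct members of $X$ lead to different outputs, so their runs must receive
different answers at some step. Order $X$ lexicographically by the sequences of
answers. Let $x'$ come after $x$, and consider the first step at which their
answers differ. Both runs make the same query there. The answer is $\ell$ for
$x$ and is larger than $\ell$ for $x'$. Thus $\ell<g$, and the factor that this
query contributes to $F_x$ vanishes at $x'$. So $F_x(x')=0$.

The matrix $(F_x(x'))_{x,x'\in X}$ is therefore triangular with nonzero
diagonal. Its rows span all functions on $X$.
\end{proof}

\section{Reconstruction with Randomized Queries}\label{sec:rand}

\subsection{Lower Bound}

\begin{theorem}[Lower Bound by Counting Monomials]\label{thm:count}
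Fix the parameters of a hard instance and a number $\varepsilon>0$. Put
\[
\delta=\frac{N+(k-1)m^2/N}{B},\qquad
Q=\mu Mg-\sigma M\sqrt{2g(\delta+\varepsilon)} .
\]
For uniformly random $x\in\cA$, any randomized algorithm outputs $T_x$ within $Q$
distance queries with probability at most $e^{-\varepsilon M}$. In particular,
$R(n,\Delta)\ge(1-e^{-\varepsilon M})\,Q$.
\end{theorem}

\begin{proof}
We first bound the density of $\cA$ in $\Omega$.

\begin{claim}\label{claim:density}
$|\cA|\ge e^{-\delta M}|\Omega|$.
\end{claim}

\noindent\textit{Proof of claim.}
A uniform labeling of a group of size $\theta N$ is injective with probability
$\prod_{i<\theta N}(1-i/N)$. The logarithm of this product is at least
\[
N\int_0^\theta\ln(1-y)\,dy=-N\bigl(\theta+(1-\theta)\ln(1-\theta)\bigr)\ge-N\theta^2,
\]
where $0\ln0=0$. The sum of $N\theta^2$ over all groups is
$s(N+(k-1)m^2/N)=\delta M$.

\medskip
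Now fix the random choices of the algorithm. Let $X\subseteq\cA$ consist of the
labelings $x$ for which it outputs $T_x$ within $Q$ queries. By Lemmas
\ref{lem:reduction} and \ref{lem:interp}, and then by Lemma \ref{lem:digits}(c),
\[
|X|\le\dim\cP_Q=|\Omega|\cdot\Pr[S_{Mg}\le Q]
\le|\Omega|\,e^{-(\delta+\varepsilon)M}\le e^{-\varepsilon M}|\cA| .
\]
Averaging over the random choices proves the first statement. An algorithm that
is always correct thus makes more than $Q$ queries with probability at least
$1-e^{-\varepsilon M}$, which gives the second.
\end{proof}

\subsection{Upper Bound}

The randomized algorithm of \cite{BG25} examines the neighbors of a separator in
a random order that depends on the sizes of the components. We use a random
order with the following guarantee.

\begin{lemma}[Random Ordering]\label{lem:order}
Let $p$ be a positive probability vector on a set $J$ of at most $k$ elements.
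There is a random bijection $\ind:J\to\{0,\dots,|J|-1\}$ such that
$\E[\ind(u)]\le\mu\log_k(1/p_u)$ for every $u\in J$.
\end{lemma}

\begin{proof}
Consider the finite zero-sum game in which one player picks a bijection, the
other picks $u\in J$, and the first pays $\ind(u)-\mu\log_k(1/p_u)$. By the
minimax theorem, it suffices to find, for every probability vector $p'$ on $J$,
a bijection with
\[
\sum_up'_u\ind(u)\le\mu\sum_up'_u\log_k(1/p_u).
\]
Index $J$ in nonincreasing order of $p'$. By Lemma \ref{lem:sorted}, write
$p'=\sum_i\alpha_i\mathbf e_i$ as a convex combination. Let $H_k$ denote entropy
to base $k$. Then
\[
\sum_up'_u\ind(u)=\sum_i\alpha_i\frac{i-1}{2}
\le\mu\sum_i\alpha_iH_k(\mathbf e_i)
\le\mu H_k(p')\le\mu\sum_up'_u\log_k(1/p_u).
\]
The three inequalities are Lemma \ref{lem:digits}(a), the concavity of entropy,
and Gibbs' inequality.
\end{proof}

\stitle{Proof of Theorem \ref{thm:rand}.}
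For the upper bound, run Algorithm \ref{alg:main}. At each inner vertex $v$ of
$T_t$, order the children by Lemma \ref{lem:order} with $p_u=w(u)/w(v)$. Along
the path from $r$ to any $y\in V_t$ the logarithms telescope, so
\[
\E[c(y)]\le\mu\log_k\frac{w(r)}{w(y)}=\mu\log_k|V_t|\le\mu h .
\]
Lemma \ref{lem:search} gives $R(n,\Delta)\le\mu nh+3n$.

For the lower bound, apply Theorem \ref{thm:count} with the standard depth,
$m=0$ and $\varepsilon=1$. Then $\delta=1$, and by \eqref{eq:standard},
\[
Q=\mu Mg-2\sigma M\sqrt g\ \ge\ \mu nh-O\bigl(kn\sqrt h\bigr).
\]
The success probability within $Q$ queries is at most $e^{-M}\le e^{-n/2}$.
Moreover, $e^{-M}Q\le\mu g=O(kn)$. Both forms of the lower bound follow.
\hfill$\blacksquare$

\section{Reconstruction with Deterministic Queries}\label{sec:det}

\subsection{Lower Bound}

For $1\le m\le N$, let $A_m$ be the average digit sum of the $m$ words in
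$\Sigma^g$ with the largest digit sums. Since $A_m$ is nonincreasing in $m$,
\begin{equation}\label{eq:event}
A_m\ge\E\bigl[\,|a|\ \big|\ a\in W\bigr]
\quad\text{for every $W\subseteq\Sigma^g$ with $|W|\ge m$,}
\end{equation}
where $a$ is uniform in $\Sigma^g$. Note that $A_N=\mu g$.

\begin{theorem}[Lower Bound by Determinants]\label{thm:dual}
For every hard instance with $m\ge1$,
\[
D(n,\Delta)\ \ge\ sN\mu g+s(k-1)mA_m .
\]
\end{theorem}

\begin{proof}
Let $Q^*$ denote the right-hand side. List the words of $\Sigma^g$ as
$a^{(1)},\dots,a^{(N)}$ in nonincreasing order of digit sum. For each group
$G=\{u_1,\dots,u_b\}$, where $b\in\{m,N\}$, define
\[
\Psi_G=\det\Bigl(\prod_{j=1}^gz_{u_l,j}^{\,a^{(i)}_j}\Bigr)_{1\le i,l\le b},
\qquad\text{and let}\qquad \Psi=\prod_G\Psi_G .
\]

\begin{claim}\label{claim:psi}
The function $\Psi$ is nonzero, vanishes outside $\cA$, and is orthogonal to
$\cP_Q$ for every $Q<Q^*$.
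\end{claim}

\noindent\textit{Proof of claim.}
The expansion of $\Psi_G$ has one term for each way of assigning the distinct
words $a^{(1)},\dots,a^{(b)}$ to the items of $G$. So $\Psi_G$ is a signed sum of
$b!$ distinct monomials, all of degree $bA_b$. Different groups use disjoint
variables. Hence $\Psi$ is a signed sum of distinct monomials, all of degree
$Q^*$. Orthogonality of the monomials gives the first and third statements. If
$x\notin\cA$, two items of some group have the same label. The determinant of
that group then has two equal columns, so $\Psi(x)=0$.

\medskip
Suppose that a deterministic algorithm always uses at most $Q<Q^*$ queries. By
Lemmas \ref{lem:reduction} and \ref{lem:interp} with $X=\cA$, some $F\in\cP_Q$
agrees with $\Psi$ on $\cA$. By Claim \ref{claim:psi},
\[
0=\langle F,\Psi\rangle=\sum_{x\in\cA}|\Psi(x)|^2>0,
\]
which is a contradiction.
\end{proof}

\subsection{Upper Bound}

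In the \emph{heavy-first} ordering, the children of each vertex of $T_t$ are
indexed in nonincreasing order of weight. Sorting by size is also used in
\cite{BG25}, where each search is bounded separately. We bound all searches
together through the following inequality.

\begin{lemma}[Exponential Moment of the Cost]\label{lem:moment}
Let $\lambda>0$ and $\theta=1+\Lambda(\lambda)/\ln k$. Under the heavy-first
ordering,
\[
\sum_{y\in V_t}e^{\lambda c(y)}\le|V_t|^\theta .
\]
\end{lemma}

\begin{proof}
Define $Z(y)=1$ at the leaves of $T_t$. At a vertex $v$ with ordered children
$u_0,\dots,u_{j-1}$, define $Z(v)=\sum_ie^{\lambda i}Z(u_i)$. The sum in the
lemma is $Z(r)$. We prove $Z(v)\le w(v)^\theta$ by induction from the leaves.
With $p_i=w(u_i)/w(v)$, the induction hypothesis gives
\[
Z(v)\le w(v)^\theta\,\Phi(p),
\qquad\text{where}\quad\Phi(p)=\sum_ie^{\lambda i}p_i^\theta .
\]
The function $\Phi$ is convex because $\theta\ge1$, and $p$ is sorted. By Lemma
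\ref{lem:sorted}, it suffices to check that $\Phi(\mathbf e_l)\le1$ for
$1\le l\le k$. By Lemma \ref{lem:digits}(b),
\[
\Phi(\mathbf e_l)=l^{1-\theta}e^{\Lambda_l(\lambda)}
=\exp\bigl(\Lambda_l(\lambda)-\Lambda(\lambda)\log_kl\bigr)\le1. \qedhere
\]
\end{proof}

\begin{theorem}[Deterministic Strategy]\label{thm:upper}
With heavy-first orderings, Algorithm \ref{alg:main} uses at most
\[
3n+n\cdot\inf_{\lambda>0}\frac{h\Lambda(\lambda)+\ln k}{\lambda}
\]
queries. In particular,
\begin{equation}\label{eq:three}
D(n,\Delta)\le3n+n\cdot\min\Bigl\{\ \mu h+\sqrt{\tfrac16(k^2-1)\ln n},\quad
2\mu h,\quad\gamma(\beta)\,kh\ \Bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\lambda>0$. Each vertex has at most $k$ children, and the layers other than
the last contain at most $n-1$ vertices in total. By Lemma \ref{lem:moment},
\[
\sum_{v\ne r}e^{\lambda c(\pa(v))}
\le k\sum_{t:\,V_{t+1}\ne\emptyset}|V_t|^\theta
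\le k\,n^{\theta-1}(n-1)=k\,e^{h\Lambda(\lambda)}(n-1).
\]
By Jensen's inequality, the average of $c(\pa(v))$ over the $n-1$ vertices
$v\ne r$ is at most $(h\Lambda(\lambda)+\ln k)/\lambda$. The algorithm does not
depend on $\lambda$, so Lemma \ref{lem:search} gives the first statement.

The three bounds in \eqref{eq:three} come from the three upper bounds on
$\Lambda$ in Lemma \ref{lem:digits}. For the first, use part (c) and take
$\lambda=\sqrt{2\ln k/(\sigma^2h)}$. For the second, use
$\Lambda(\lambda)\le2\mu\lambda$ and let $\lambda\to\infty$. For the third, use
$\Lambda(\lambda)\le L(k\lambda)$ and substitute $\tau=k\lambda$.
\end{proof}

\stitle{Remark.}
This algorithm runs in polynomial time and does not need to know $\Delta$.

\subsection{The Saving from Randomness}

\begin{lemma}[The Most Expensive Addresses]\label{lem:top}
Let $b=\min\{g,\lfloor\log_2k\rfloor\}$. Then
$A_{N/k}\ge\mu g+k\sqrt{bg}/20$.
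\end{lemma}

\begin{proof}
Choose $b$ disjoint blocks of $\ell=\lfloor g/b\rfloor\ge g/(2b)$ positions each.
For a uniform word, let $X_i$ be the digit sum of block $i$ minus $\mu\ell$. The
$X_i$ are independent and symmetric. So the event $W$ that all $X_i\ge0$ has
probability at least $2^{-b}\ge1/k$.

A centered digit has absolute value at most $\mu$, so its fourth moment is at
most $\mu^2\sigma^2\le3\sigma^4$. Hence $\E X_i^2=\ell\sigma^2$ and
$\E X_i^4\le3\ell^2\sigma^4$. H\"older's inequality gives
\[
\E|X_i|\ge\frac{(\E X_i^2)^{3/2}}{(\E X_i^4)^{1/2}}\ge\sigma\sqrt{\ell/3}.
\]
By independence and symmetry,
$\E[X_i\mid W]=\E[X_i\mid X_i\ge0]\ge\frac12\E|X_i|$. Digits outside the blocks
still have mean $\mu$ given $W$. By \eqref{eq:event} and $\sigma\ge k/4$,
\[
A_{N/k}-\mu g\ \ge\ b\cdot\frac k8\sqrt{\frac{g}{6b}}\ \ge\ \frac{k\sqrt{bg}}{20}.
\qedhere
\]
\end{proof}

\stitle{Proof of Theorem \ref{thm:det}.}
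The first two bounds in \eqref{eq:three} give
$D(n,\Delta)\le\mu nh+O(kn\rho)$.

For the lower bound, use the standard depth and $m=N/k$. The number of side
items is $s(k-1)m=\frac{k-1}{2k-1}M\ge M/3$. By Theorem \ref{thm:dual} and Lemma
\ref{lem:top},
\[
D(n,\Delta)\ge\mu Mg+s(k-1)m\,(A_m-\mu g)\ge\mu Mg+\frac{kM\sqrt{bg}}{60}.
\]
We have $g\ge h/2$ and $\lfloor\log_2k\rfloor\ge\frac12\ln k$, so
$\sqrt{bg}\ge\rho/2$. With \eqref{eq:standard} this gives
\[
D(n,\Delta)\ge\mu nh-\mu n(\log_2h+4)+\frac{kn\rho}{240}.
\]
Since $\ln n=h\ln k$, we have $\rho\ge\sqrt{h\ln2}$. For $h\ge h_0$, the last term
is therefore at least twice $\mu n(\log_2h+4)+3n$. Thus
\[
D(n,\Delta)\ge\mu nh+3n+\frac{kn\rho}{480}.
\]
This proves the first statement. The second follows from Theorem \ref{thm:rand},
because $\sqrt h=O(\rho)$.
\hfill$\blacksquare$

\subsection{The Phase Transition}

\stitle{Proof of Theorem \ref{thm:phase}.}
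We have $h\to\infty$. It suffices to prove the formula for $D(n,\Delta)$ along
subsequences on which $\beta$ has a limit $\beta_*\in[0,\infty]$. Put
$\gamma(\infty)=1$, so that $\gamma(\beta)\to\gamma(\beta_*)$ by Lemma
\ref{lem:gamma}.

\smallskip
\noindent\textit{Case 1: $\beta_*=0$.}
Here $\rho/h\le\sqrt\beta\to0$. Theorem \ref{thm:det} gives
$D(n,\Delta)=(\frac12+o(1))(k-1)nh$, as required.

\smallskip
\noindent\textit{Case 2: $\beta_*>0$.}
Here $\ln k=\beta h\to\infty$, so the upper bound follows from the last bound in
\eqref{eq:three}. For the lower bound, use the standard depth. By
\eqref{eq:standard}, $g=(1-o(1))h$ and $M=(1-o(1))n$. Fix $\xi$ with
$\frac12<\xi<\gamma(\beta_*)$.

\begin{claim}\label{claim:tail}
There is a constant $0<\varepsilon<1$ such that
$\Pr[S_g\ge(\xi k-1)g]\ge k^{\varepsilon-1}$ for all large $n$ in the
subsequence.
\end{claim}

\noindent\textit{Proof of claim.}
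By Lemma \ref{lem:gamma}, there is a finite $\beta'<\beta_*$ with
$\gamma(\beta')\ge\xi$, and therefore $I(\xi)\le\beta'$. Choose $0<\varepsilon<1$
with $\beta'+\varepsilon<(1-\varepsilon)\beta_*$. If $Y$ is uniform on $[0,1)$,
then $\lfloor kY\rfloor$ is a uniform digit and is at least $kY-1$. By Theorem
\ref{thm:cramer} and $g\le h$, for large $n$ we get
\[
\Pr[S_g\ge(\xi k-1)g]\ \ge\ e^{-g(I(\xi)+\varepsilon)}
\ \ge\ e^{-(1-\varepsilon)\beta h}\ =\ k^{\varepsilon-1}.
\]

\medskip
Take $m=\lfloor k^{\varepsilon-1}N\rfloor\ge1$. Claim \ref{claim:tail} and
\eqref{eq:event} give $A_m\ge(\xi k-1)g$. Also
$(k-1)m/N\ge k^\varepsilon/4\to\infty$, so the number of side items is
$(1-o(1))n$. Theorem \ref{thm:dual} now gives $D(n,\Delta)\ge(\xi-o(1))knh$.
Letting $\xi$ increase to $\gamma(\beta_*)$ completes this case.

\smallskip
The formula for the ratio follows from Theorem \ref{thm:rand}.
\hfill$\blacksquare$

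\section{Reconstruction of Trees of Polynomial Degree}\label{sec:poly}

\stitle{Proof of Theorem \ref{thm:poly}.}
Put $K=n^{1/(q+1)}$. Since $\frac1{q+1}<\alpha<\frac1q$, we have $K\log_2n=o(k)$
and $k^q\ln n=o(n)$.

\smallskip
\noindent\textit{Lower bounds.}
Take $g=q$ and $m=\lfloor N\ln n/k\rfloor$. Then $m\to\infty$, $m/N\to0$, and
$B=(1+o(1))N\ln n=o(n)$. So the numbers of items and of side items are both
$(1-o(1))n$.

Fix $0<\varepsilon<1$. The words whose $q$ digits are all at least
$(1-\varepsilon)k$ form a fraction $\varepsilon^q-o(1)$ of $\Sigma^q$. This
exceeds $m/N$ for large $n$, so $A_m\ge(1-\varepsilon)qk$. By Theorem
\ref{thm:dual}, and since $\varepsilon$ is arbitrary,
$D(n,\Delta)\ge(1-o(1))qkn$.

In Theorem \ref{thm:count} we have $\delta\le N/B+m/N=o(1)$. Applying that
theorem with $\varepsilon=n^{-1/2}$ gives $R(n,\Delta)\ge(\frac12-o(1))qkn$.

\smallskip
\noindent\textit{Upper bounds.}
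Call a child $u$ of $v$ in $T_t$ \emph{light} if $w(u)<w(v)/K$, and \emph{heavy}
otherwise. A vertex has at most $K$ heavy children. A path from the root to a
leaf contains at most $q$ light children, because $K^{q+1}=n$. Order the heavy
children first, by nonincreasing weight, and put the light children after them.

A heavy child has index less than $K$. If its index is positive, it has at most
half the weight of its parent. So heavy children contribute at most $K\log_2n$ to
the cost of any leaf. A light child has index less than $k$, which gives
$c(y)\le qk+K\log_2n$. If the light children are ordered uniformly at random,
each has expected index at most $K+k/2$. This gives
$\E[c(y)]\le q(K+k/2)+K\log_2n$. Lemma \ref{lem:search} yields both upper bounds.
\hfill$\blacksquare$

\section{Related Work}\label{sec:related}

\stitle{Graph reconstruction.}
Without a degree bound, even trees require $\Omega(n^2)$ distance queries
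\cite{RS07}. For connected graphs of bounded degree, Kannan, Mathieu and Zhou
\cite{KMZ18} gave a randomized algorithm with $\tilde O(n^{3/2})$ queries.
Buraczewski and Gawrychowski \cite{BuG26} recently improved this to
$n^{4/3+o(1)}$. For bounded degree, $O(n\log n)$ queries suffice for graphs
without long induced cycles \cite{BG25} and for graphs of bounded treelength
\cite{KN26}. Our lower bounds apply to all these classes, since they contain the
trees. The closest work to ours is \cite{BG25}. The layer-by-layer scheme, the
use of size-dependent orders, and the view of a hard instance as a hidden
assignment of addresses all appear there.

\stitle{Evolutionary trees.}
In this model the edges have unknown lengths and only leaves can be queried. The
insertion approach goes back to Waterman, Smith, Singh and Beyer \cite{WSSB77}
and to Hein \cite{Hein89}. King, Zhang and Zhou \cite{KZZ03} proved an
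$\Omega(\Delta n\log_\Delta n)$ lower bound. Brodal, Fagerberg, Pedersen and
\"Ostlin \cite{BFPO01} obtained matching orders of growth when a query returns
the shape of the tree on three leaves. Our algorithms rely on the parent of each
vertex being a known vertex one layer up, so they do not apply to these models.

\stitle{Learning partitions.}
Finding the first digit of every address amounts to learning a partition into $k$
classes from same-class queries. For unrestricted class sizes, Liu and Mukherjee
\cite{LM22} proved that $(k-1)n-\binom k2$ deterministic queries are necessary.
Summing such a bound over $h$ levels would suggest the constant $1$. Theorem
\ref{thm:phase} shows that the limit on the number of children reduces it to
$\gamma(\beta)$.

\section{Open Problems}\label{sec:open}

We have determined the leading constants for all $\Delta=n^{o(1)}$ and for
polynomial degrees with $1/\alpha$ not an integer. Several finer questions
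remain.

First, Theorem \ref{thm:rand} leaves an additive gap of $O(kn\sqrt h)$. The loss
comes mainly from the factor $e^{-\delta M}$ in Claim \ref{claim:density}. Is
$R(n,\Delta)=\frac{k-1}{2}nh\pm O(kn)$?

Second, for fixed $\Delta$ we know that the second term of $D(n,\Delta)$ has order
$n\sqrt{\log n}$, but we do not know its coefficient.

Third, our results do not give the leading constants when $\log_\Delta n$ tends to
an integer.

Finally, it would be interesting to find the leading constants for chordal graphs
and for graphs of bounded treelength, and to see whether randomness affects them
at bounded degree.

\begin{thebibliography}{99}

\bibitem{AT92}
N.~Alon and M.~Tarsi.
Colorings and orientations of graphs.
\emph{Combinatorica}, 12(2):125--134, 1992.

\bibitem{BF92}
L.~Babai and P.~Frankl.
\emph{Linear Algebra Methods in Combinatorics}.
University of Chicago, 1992.

\bibitem{BG25}
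P.~Bastide and C.~Groenland.
Tight distance query reconstruction for trees and graphs without long induced
cycles.
\emph{Random Structures \& Algorithms}, 2025. arXiv:2306.05979.

\bibitem{Beerliova06}
Z.~Beerliova, F.~Eberhard, T.~Erlebach, A.~Hall, M.~Hoffmann, M.~Mihal\'ak, and
L.~S. Ram.
Network discovery and verification.
\emph{IEEE Journal on Selected Areas in Communications}, 24(12):2168--2181, 2006.

\bibitem{BFPO01}
G.~S. Brodal, R.~Fagerberg, C.~N.~S. Pedersen, and A.~\"Ostlin.
The complexity of constructing evolutionary trees using experiments.
In \emph{ICALP}, 2001.

\bibitem{BuG26}
A.~Buraczewski and P.~Gawrychowski.
Better bounds for graph reconstruction.
arXiv:2611.12619, 2026.

\bibitem{DZ98}
A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}.
Springer, second edition, 1998.

\bibitem{Hein89}
J.~J. Hein.
An optimal algorithm to reconstruct trees from additive distance data.
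\emph{Bulletin of Mathematical Biology}, 51(5):597--603, 1989.

\bibitem{KMZ18}
S.~Kannan, C.~Mathieu, and H.~Zhou.
Graph reconstruction and verification.
\emph{ACM Transactions on Algorithms}, 14(4), 2018.

\bibitem{KN26}
C.~Kaudan and A.~Nayyeri.
Reconstructing bounded treelength graphs with linearithmic shortest path
distance queries.
arXiv:2603.10432, 2026.

\bibitem{KZZ03}
V.~King, L.~Zhang, and Y.~Zhou.
On the complexity of distance-based evolutionary tree reconstruction.
In \emph{SODA}, pages 444--453, 2003.

\bibitem{LM22}
X.~Liu and S.~Mukherjee.
Tight query complexity bounds for learning graph partitions.
In \emph{COLT}, 2022. arXiv:2112.07897.

\bibitem{RS07}
L.~Reyzin and N.~Srivastava.
Learning and verifying graphs using queries with a focus on edge counting.
In \emph{ALT}, 2007.

\bibitem{WSSB77}
M.~S. Waterman, T.~F. Smith, M.~Singh, and W.~A. Beyer.
Additive evolutionary trees.
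\emph{Journal of Theoretical Biology}, 64(2):199--213, 1977.

\end{thebibliography}

\end{document}
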